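\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Canonical triangulations of Dehn fillings via plane convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gu\'eritaud and Schleimer showed that a long Dehn filling on a generic cusp changes the canonical decomposition of a hyperbolic three--manifold by trading two tetrahedra for a layered solid torus. We give a short proof, without angle structures: the new tetrahedra are found directly as faces of a convex hull, using the convexity of one family of plane curves.
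\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $M$ be an oriented, complete hyperbolic $3$--manifold of finite volume, with $k\geq 2$ cusps $c_1,\dots,c_k$. Fix disjoint embedded horoball neighborhoods $H_1,\dots,H_k$ of these cusps. The points joined to $H_1\cup\dots\cup H_k$ by more than one shortest path form a $2$--complex, the boundary of the Ford--Voronoi domain. Dual to this complex is a tiling $\cD$ of $M$ by ideal polyhedra, called the \emph{canonical decomposition} \cite{ep}. It depends only on the ratios of the volumes of the horoball neighborhoods.

Write $M_s$ for the Dehn filling of $c_k$ along a slope $s$. When $M_s$ is hyperbolic, we give its cusps neighborhoods of the same volumes as $H_1,\dots,H_{k-1}$, and call the resulting canonical decomposition $\cD_s$. Gu\'eritaud and Schleimer determined $\cD_s$ from $\cD$ under two genericity assumptions:
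\begin{enumerate}[(I)]
\item Every $3$--cell of $\cD$ is a tetrahedron;
\item Only one path from $H_k$ to $H_1\cup\dots\cup H_{k-1}$ has minimal length.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1]{gs}}] \label{thm:main}
Suppose that the volume of $H_k$ is small enough and that \emph{(I--II)} hold.
\begin{enumerate}[(i)]
\item Exactly two tetrahedra $\Delta,\Delta'$ of $\cD$ have a vertex in $c_k$. They are isometric, each has only one such vertex, and their union is bounded by a once--punctured torus.
\item For all but finitely many slopes $s$ one has, combinatorially,
$$\cD_s=\left(\cD\smallsetminus\{\Delta,\Delta'\}\right)\cup\cT,$$
where $\cT=\Delta_1\cup\dots\cup\Delta_N$ is a solid torus with one boundary point removed. The gluing of the $\Delta_j$ is read from the continued fraction of $s$, in a homology basis of $c_k$ that depends only on $\cD$.
\end{enumerate}
\end{theorem}

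Here $\cT$ is the layered solid torus of Jaco and Rubinstein \cite{jr}, recalled in Section \ref{sec:farey}. Our purpose is to give a simpler proof of Theorem \ref{thm:main}. It rests on two classical results, the Epstein--Penner construction and Thurston's Dehn surgery theorem, and uses no result of \cite{gs}.

The idea is as follows. After filling, the horoballs closest to the core geodesic form an orbit of a loxodromy. In Minkowski space they are, up to scale, the vectors $(\cos y,\sin y,\sinh x,\cosh x)$, where $x+iy$ ranges over a lattice $L$ containing $2\pi i$. The hyperplane through the four corners of a parallelogram of $L$ meets the plane $\CC$ in a level set of $\cosh x-\kappa\cos y$, up to translation. For the parallelograms produced by Euclid's algorithm, this level set bounds a convex oval. The oval can contain no further lattice point, so the four corners span a face of the convex hull.

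Historically, Ford domains of cyclic groups were described by J{\o}rgensen \cite{jorgensen} and by Drumm and Poritz \cite{dp}, and a result similar to Theorem \ref{thm:main} was announced by Akiyoshi \cite{akiyoshi}. The proof in \cite{gs} constructs angle structures on $\cT$ and maximizes volume over them. It identifies the resulting solid torus by a rigidity theorem, which needs a second volume maximization. It then determines the handedness of certain powers of the core, and feeds this into a computation of dihedral angles in Minkowski space. Later work on Dehn fillings by Ham and Purcell \cite{hp} and Ham \cite{ham} uses the same methods.

The closest precedent for our argument is spherical. Smilansky \cite{smilansky} and Gu\'eritaud \cite{lens} computed the convex hull of a finite subgroup of $\mathbb{S}^1\times\mathbb{S}^1\subset\RR^4$ from the level curves of linear forms. From \cite{lens} we borrow the strategy of circumscribing a convex level curve about a fundamental parallelogram, and then matching faces to see that no cell is missing. We also follow \cite{gs} in the analysis of the unfilled cusp, and in using continuity away from the solid torus. The contribution of this paper is to carry the level curve strategy over to the light cone and to remove its computations:
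\begin{itemize}
\item The ovals are convex because a geometric mean of concave functions is concave. The inequalities needed to apply this fact, whose counterparts are the hardest part of \cite{lens}, follow from the same convexity.
\item The tetrahedra are faces of a convex hull from the start. So a single argument shows that they are nondegenerate, that they tile the solid torus, and that they meet convexly. This replaces the angle structures, both volume maximizations, the study of handedness and the dihedral computation.
\end{itemize}
The methods of \cite{gs} also yield solid tori with prescribed dihedral angles, and treat all hyperbolic fillings of one cusp of the Whitehead link. We do not reprove those further results.

The paper is organized as follows. Section \ref{sec:background} quotes the two classical theorems. Section \ref{sec:farey} describes $\cT$ in terms of lattice parallelograms. Section \ref{sec:ovals}, the heart of the proof, realizes $\cT$ on a convex hull. In Section \ref{sec:filling} we insert it into $M_s$, prove Theorem \ref{thm:main}, and extend the result to several cusps.

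\section{Convex hulls and Dehn surgery}
\label{sec:background}

In Section \ref{sec:minkowski} we recall how to recognize a canonical triangulation. In Section \ref{sec:thurston} we state the form of the Dehn surgery theorem that we need.

\subsection{The Epstein--Penner construction} \label{sec:minkowski}

Horoballs of $\HH^3$ correspond, equivariantly, to future lightlike vectors of $\RR^{3+1}$. In the upper half--space model, the horoball of Euclidean diameter $d$ centered at $\zeta\in\CC$ corresponds to
\begin{equation} \label{eq:vector}
\frac1d\left(2\,\mathrm{Re}\,\zeta,\ 2\,\mathrm{Im}\,\zeta,\ |\zeta|^2-1,\ |\zeta|^2+1\right).
\end{equation}
Once a horoball has been chosen at an ideal point $\zeta$, we write $V(\zeta)$ for its vector. If $\sigma$ is a nondegenerate ideal tetrahedron with horoballs at its vertices, we write $\ell_\sigma$ for the linear form that equals $1$ on their four vectors.

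The lifts of the cusp neighborhoods of a finite--volume manifold provide a horoball at each \emph{cusp point}, i.e.\ at each parabolic fixed point.

\begin{theorem}[Epstein--Penner, \cite{ep}] \label{thm:ep}
A nondegenerate ideal tetrahedron $\sigma$ with vertices at cusp points is a lift of a cell of the canonical decomposition if and only if $\ell_\sigma(V(\zeta))>1$ for every other cusp point $\zeta$.
\end{theorem}

Let $\sigma,\sigma'$ be tetrahedra on opposite sides of a common face $F$, and let $\zeta$ be the fourth vertex of $\sigma'$. Call $F$ \emph{convex} if $\ell_\sigma(V(\zeta))>1$. Equivalently, the form $\ell_\sigma-\ell_{\sigma'}$, which vanishes on $F$, is positive on the side of $\sigma'$. Thus the condition is symmetric in $\sigma$ and $\sigma'$. The following criterion is standard (see \cite{weeks}).

\begin{proposition} \label{prop:local}
If all faces of a geometric ideal triangulation of a finite--volume manifold are convex, then it is the canonical decomposition.
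\end{proposition}
\begin{proof}
Lift to $\HH^3$. Let $\sigma$ be a tetrahedron and $\zeta$ a cusp point that is not one of its vertices. A generic ray from the interior of $\sigma$ to $\zeta$ passes through tetrahedra $\sigma=\sigma_0,\dots,\sigma_r$, crossing faces transversely, and $\zeta$ is a vertex of $\sigma_r$. At the crossing from $\sigma_j$ to $\sigma_{j+1}$, the point $\zeta$ is strictly on the side of $\sigma_{j+1}$. Hence $\ell_{\sigma_j}(V(\zeta))$ decreases strictly with $j$. Its last value is $1$, so Theorem \ref{thm:ep} applies.
\end{proof}

\subsection{Thurston's theorem} \label{sec:thurston}

Write $M=\HH^3/\Gamma$, with $\infty$ lying over $c_k$. The stabilizer of $\infty$ is a group of translations, which we identify with a lattice $\Lambda\subset\CC$. Represent each slope $s$ by a primitive vector $\mu\in\Lambda$. ``For large $s$'' means for all but finitely many $s$, and limits are taken as $|\mu|\to\infty$.

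\begin{theorem}[Thurston, {\cite[Chapters 4--5]{thurston}}; see also {\cite[\S4]{nz}}] \label{thm:thurston}
Suppose $M$ has a geometric ideal triangulation. For large $s$, the shapes of the tetrahedra can be deformed, by amounts tending to $0$, so as to define a hyperbolic metric on $M$ with the following properties.
\begin{enumerate}[(i)]
\item It is complete at $c_1,\dots,c_{k-1}$. Its completion is the hyperbolic manifold $M_s$, obtained by adding a closed geodesic, the \emph{core}.
\item The developing map $\dev_s$ can be normalized to fix the vertex $\infty$, and to give each $\lambda\in\Lambda$ the holonomy $z\mapsto e^{w_s(\lambda)}z$. Here $w_s\colon\Lambda\to\CC$ is a homomorphism such that, for all nonzero $\lambda,\lambda'\in\Lambda$,
$$w_s(\mu)=2\pi i,\qquad w_s(\lambda)\to0,\qquad \frac{w_s(\lambda)}{w_s(\lambda')}\to\frac{\lambda}{\lambda'}.$$
\end{enumerate}
\end{theorem}

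\begin{observation} \label{obs:continuity}
The boundary torus of an unfilled cusp neighborhood is tiled by vertex links of tetrahedra. The shapes of these triangles converge. Their total area is twice the volume of the neighborhood, hence fixed, so their sizes converge too. Therefore, after composing each $\dev_s$ with a suitable isometry, we have $V(\dev_s\zeta)\to V(\zeta)$ for every cusp point $\zeta$ of $M$ that does not lie over $c_k$. In particular, an inequality $\ell_\sigma(V(\zeta))>1$ involving five such points remains true in $M_s$ for large $s$.
\end{observation}

\section{Farey combinatorics and lattice parallelograms}
\label{sec:farey}

In this section we describe the layered solid torus, and then list the tetrahedra of its universal cover.

\subsection{The layered solid torus}

Let $(a,b)$ be a basis of a lattice $\Lambda$, and let $\mu=ma+nb$, where $m,n$ are distinct coprime positive integers. Starting from $(a_1,b_1)=(a,b)$, write $\mu=m_ja_j+n_jb_j$ and set
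\begin{equation} \label{eq:euclid}
(a_{j+1},b_{j+1}):=\begin{cases}(a_j,\ a_j+b_j)&\text{if }m_j>n_j,\\ (a_j+b_j,\ b_j)&\text{if }m_j<n_j.\end{cases}
\end{equation}
Each move subtracts the smaller of $m_j,n_j$ from the larger. If $m/n$ has continued fraction $[q_0;q_1,\dots,q_r,1]$, we reach $(1,1)$ after $N:=q_0+\dots+q_r$ moves, which come in runs of lengths $q_0,\dots,q_r$. Note that $\{m_N,n_N\}=\{1,2\}$. The slopes of $a_j,b_j$ are the ends of the successive Farey edges on the way to the slope of $\mu$.

For $1\leq j\leq N$, let $\Delta_j$ be an ideal tetrahedron whose vertices are labelled by
$$P_j:=\{0,\ a_j,\ b_j,\ a_j+b_j\}.$$
Call the two faces containing $a_j$ and $b_j$ \emph{outer}, and the other two \emph{inner}. Suppose $m_j>n_j$, the other case being symmetric, and consider the triples
\begin{equation} \label{eq:faces}
\{0,\ a_j,\ a_j+b_j\}\qquad\text{and}\qquad a_j+\{0,\ b_j,\ a_j+b_j\}.
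\end{equation}
They are translates of the inner faces of $\Delta_j$. If $j<N$, they are also the outer faces of $\Delta_{j+1}$, and we glue accordingly: this is a diagonal exchange. If $j=N$, then $\mu=2a_j+b_j$, so the two triples agree modulo $\mu$. We then glue the inner faces of $\Delta_N$ to each other accordingly: this is a fold along the edge of slope $b_N$.

The result is the \emph{layered solid torus} $\cT(a,b;\mu)$. Its boundary consists of the two outer faces of $\Delta_1$.

\subsection{Cells of the universal cover}

A \emph{cell of level $j$} is the image in $\Lambda/\ZZ\mu$ of a translate $\lambda+P_j$, where $\lambda\in\Lambda$ and $1\leq j\leq N$. There is an isomorphism $\Lambda/\ZZ\mu\simeq\ZZ$ taking $a_j$ to $n_j$ and $b_j$ to $-m_j$. It identifies the cells of level $j$ with the translates of
$$\{0,\ m_j,\ n_j,\ m_j+n_j\}.$$
So each cell has four elements. Since $m_j+n_j$ decreases strictly, a cell determines both $j$ and $\lambda$ modulo $\mu$. From (\ref{eq:faces}) we now obtain

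\begin{observation} \label{obs:pairing}
Apart from the outer faces of level $1$, every face of a cell is also a face of a different cell, as prescribed by the gluing of $\cT(a,b;\mu)$.
\end{observation}

\section{Ovals and support hyperplanes}
\label{sec:ovals}

In this section we show that the cells of Section \ref{sec:farey} are faces of the convex hull of a loxodromic orbit of horoballs. The real and imaginary parts of $w\in\CC$ are written $x_w,y_w$, or simply $x,y$.

\subsection{A family of convex sets}

For $\kappa>0$ and $0<\eta\leq\pi$, define
$$G_\kappa(w):=\cosh x-\kappa\cos y,\qquad K(\kappa,\eta):=\{w:\ |y|\leq\pi,\ G_\kappa(w)\leq 1-\kappa\cos\eta\}.$$

\begin{lemma} \label{lem:oval}
The set $K(\kappa,\eta)$ is strictly convex. Its boundary consists of those of its points where $G_\kappa=1-\kappa\cos\eta$.
\end{lemma}
\begin{proof}
The inequality $\cosh x-1\leq\kappa(\cos y-\cos\eta)$ forces $|y|\leq\eta$, and can be rewritten
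\begin{equation} \label{eq:oval}
|x|\leq 2\arsinh\sqrt{\kappa\,\sin\frac{\eta+y}{2}\,\sin\frac{\eta-y}{2}}.
\end{equation}
On $[-\eta,\eta]$ both sines are non--negative and strictly concave, hence so is their geometric mean. The function $\arsinh$ is increasing and concave on $[0,\infty)$. So the right side of (\ref{eq:oval}) is strictly concave in $y$, and it vanishes at $\pm\eta$.
\end{proof}

\begin{observation} \label{obs:interior}
Let $(u,v)$ be a real basis of $\CC$, and let $\alpha,\beta\geq1$ be reals, not both equal to $1$. A strictly convex set that contains $\pm\frac{u-v}{2}$ and $\frac{\alpha u+\beta v}{2}$ has $\frac{u+v}{2}$ in its interior. Indeed, the latter point is a nontrivial convex combination of the former three:
$$(\alpha+\beta)\,\frac{u+v}{2}=2\,\frac{\alpha u+\beta v}{2}+(\beta-1)\,\frac{u-v}{2}+(\alpha-1)\,\frac{v-u}{2}.$$
\end{observation}

\subsection{Support hyperplanes}

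For $0<y<2\pi$, put $f(w):=|\sinh(x/2)|/\sin(y/2)$.

\begin{definition}
A basis $(u,v)$ of a lattice $L\subset\CC$ is \emph{admissible} if $2\pi i=mu+nv$ for some distinct coprime positive integers $m,n$, and
$$y_u>0,\qquad y_v>0,\qquad f(u)f(v)<1.$$
\end{definition}

For such a basis, $y_u+y_v<2\pi$, and $x_u,x_v$ are nonzero and of opposite signs.

\begin{lemma} \label{lem:inherit}
If $(u,v)$ is admissible, then so are all the bases $(u_j,v_j)$, $1\leq j\leq N$, produced from it by \emph{(\ref{eq:euclid})} with $\mu=2\pi i$.
\end{lemma}
\begin{proof}
By induction and symmetry, it is enough to show that $f(u+v)\leq f(v)$ when $m>n$. By (\ref{eq:oval}), the set $\{f\leq f(v)\}\cup\{0,2\pi i\}$ is the translate of $K(f(v)^2,\pi)$ by $\pi i$. It is therefore convex, and contains
\[u+v=\frac1m\cdot 2\pi i+\frac{m-n}{m}\cdot v+\frac{n-1}{m}\cdot 0.\qedhere\]
\end{proof}

Define $E(w):=(\cos y,\sin y,\sinh x,\cosh x)\in\RR^{3+1}$.

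\begin{proposition} \label{prop:support}
If $(u,v)$ is an admissible basis of $L$, there is a linear form $\ell$ such that $\ell(E(w))\geq1$ for all $w\in L$, with equality if and only if $w$ belongs to $\{0,u,v,u+v\}+2\pi i\ZZ$.
\end{proposition}
\begin{proof}
Put $p:=\frac{u+v}{2}$ and $q:=\frac{u-v}{2}$, so that translation by $-p$ takes $\{0,u,v,u+v\}$ to $\{\pm p,\pm q\}$. We have $|x_p|<|x_q|$ and $|y_q|<y_p<\pi$. Let
$$\kappa:=\frac{\cosh x_q-\cosh x_p}{\cos y_q-\cos y_p}=\frac{-\sinh(x_u/2)\sinh(x_v/2)}{\sin(y_u/2)\sin(y_v/2)}=f(u)f(v)\in(0,1).$$
Then $G_\kappa$ takes a common value $c$ at $\pm p,\pm q$, and $c>1-\kappa>0$.

We first show that $c<1+\kappa$. Define $\kappa'>0$ by $\cosh x_q-1=\kappa'(1+\cos y_q)$. The set $K(\kappa',\pi)$ contains $\pm q$ and $\pi i=\frac{mu+nv}{2}$. By Observation \ref{obs:interior} it has $p$ in its interior, that is, $\cosh x_p-1<\kappa'(1+\cos y_p)$. Subtracting this from the equation for $\kappa'$ gives $\kappa>\kappa'$. Hence
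$$c-(1+\kappa)=(\kappa'-\kappa)(1+\cos y_q)<0.$$

We can thus write $c=1-\kappa\cos\eta$ with $0<\eta<\pi$. Then $\{G_\kappa\leq c\}=K+2\pi i\ZZ$, where $K:=K(\kappa,\eta)$, and $\pm p,\pm q$ lie on $\partial K$. Every other point of $L-p$ has the form $\frac{\alpha u'+\beta v'}{2}$, where $u'=\pm u$, $v'=\pm v$, and $\alpha,\beta$ are odd positive integers, not both $1$. If such a point were in $K$, Observation \ref{obs:interior} would put $\frac{u'+v'}{2}\in\{\pm p,\pm q\}$ in the interior of $K$. So $K\cap(L-p)=\{\pm p,\pm q\}$.

Since $2\pi i\in L$, it follows that $G_\kappa(w-p)\geq c$ for all $w\in L$, with equality exactly in the cases stated. By the addition formulas, $G_\kappa(w-p)/c$ is a linear function of $E(w)$.
\end{proof}

\subsection{Tiling a convex solid torus}

Fix an admissible basis $(u,v)$ of $L$, and a number $d>0$. The group $e^L\simeq L/2\pi i\ZZ$ acts on $\HH^3$ as a cyclic loxodromic group fixing $0$ and $\infty$. At each point $e^w$, for $w\in L$, place the horoball of diameter $d|e^w|$. These horoballs form an orbit, and (\ref{eq:vector}) gives $V(e^w)=\frac2dE(w)$. For each cell $Q\subset L/2\pi i\ZZ$ of $\cT(u,v;2\pi i)$, let $\sigma_Q\subset\HH^3$ be the convex hull of the four points $e^w$, $w\in Q$.

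\begin{proposition} \label{prop:tiling}
\begin{enumerate}[(i)]
\item Each $\sigma_Q$ is a nondegenerate ideal tetrahedron, and $\ell_{\sigma_Q}>1$ at the vectors of all other points of $e^L$.
\item Let $C\subset\HH^3$ be a closed convex set whose boundary contains the outer faces of level $1$. Then the $\sigma_Q$ triangulate $C$, and the induced triangulation of $C/e^L$ is $\cT(u,v;2\pi i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By Lemma \ref{lem:inherit}, Proposition \ref{prop:support} and the action of $e^L$, each cell $Q$ has a linear form $\ell_Q$ that equals $1$ at its four vectors and exceeds $1$ at the rest of the orbit. It remains to see that these four vectors are independent. By Observation \ref{obs:pairing}, some cell $Q'$ contains exactly three of them. These three are independent, being lightlike and pairwise non--proportional. The form $\ell_{Q'}-\ell_Q$ vanishes on them but not on the fourth, which is therefore outside their span.

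(ii) For distinct cells $Q,Q'$, the form $\ell_Q-\ell_{Q'}$ is zero at their common vertices, negative at the other vertices of $Q$, and positive at the other vertices of $Q'$. So $\sigma_Q$ and $\sigma_{Q'}$ meet exactly in the convex hull of their common vertices. The family of all $\sigma_Q$ is locally finite, because it consists of $N$ orbits of a loxodromy that fixes no vertex. Its union $Y$ is thus closed. Every vertex is an ideal point of $C$, so $Y\subset C$ by convexity.

Let $\Omega$ be the interior of $C$ minus the edges of the tetrahedra. It is connected, and dense in $C$. By Observation \ref{obs:pairing}, a face that meets $\Omega$ has a tetrahedron on each side. So $Y\cap\Omega$ is open, closed and non--empty in $\Omega$, and $Y=C$. The face pairings of the quotient are those of Observation \ref{obs:pairing}.
\end{proof}

\section{Canonical decomposition of the filled manifold}
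\label{sec:filling}

In this section we prove Theorem \ref{thm:main}. We keep the notation $\Gamma,\Lambda,\mu$ of Section \ref{sec:thurston}, and write $(z,t)$ for a point of the upper half--space.

\subsection{The cusp before filling} \label{sec:cusp}

Consider the horoballs over $H_1,\dots,H_{k-1}$. They are disjoint, so only finitely many $\Lambda$--orbits of them exceed any given positive diameter. By (II), the largest ones form a single orbit. After a similarity, these have diameter $1$ and are centered at the points of $\Lambda$, and the others have diameter at most some $\delta\in(0,1)$. Let $R$ be the covering radius of $\Lambda$, and let $\{t\geq h\}$ be the horoball at $\infty$. If the volume of $H_k$ is small enough, then the other lifts of $H_k$ also have diameter at most $\delta$, and
\begin{equation} \label{eq:small}
h(1-\delta)>R^2.
\end{equation}

The signed distance from $(z,t)$ to the horoball at $\infty$ is $\log\frac ht$. Its signed distance to the horoball of diameter $d$ at $\zeta$ is $\log\frac{|z-\zeta|^2+t^2}{dt}$. So the Voronoi region of the horoball at $\infty$ is given by
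$$t^2\geq\max_{(\zeta,d)}\left(hd-|z-\zeta|^2\right),$$
where $(\zeta,d)$ runs over all other horoballs. By (\ref{eq:small}), the maximum is positive and is attained exactly at the points of $\Lambda$ nearest to $z$. Therefore the lifted cells of $\cD$ with a vertex at $\infty$ are the cones from $\infty$ over the Euclidean Delaunay polygons of $\Lambda$.

By (I), these polygons are triangles. If $(0,a,b)$ is one of them, then $(a,b)$ is a basis of $\Lambda$. Moreover $a+b$ lies strictly outside the circumcircle, which means that the angle at $0$ is acute. The same holds at every vertex. The triangles form two $\Lambda$--orbits, exchanged by $z\mapsto-z$. This gives exactly two tetrahedra $\Delta,\Delta'$ with a vertex in $c_k$; they are isometric, and each has one such vertex. Let $U\subset\HH^3$ be the union of the cones.

\begin{claim} \label{claim:embedded}
If $\gamma\in\Gamma$ and $\gamma U$ meets $U$, then $\gamma\in\Lambda$.
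\end{claim}
\begin{proof}
Since $U$ is a subcomplex, $\gamma$ takes an edge of $U$ to an edge of $U$. The only vertex of $U$ over $c_k$ is $\infty$, so either $\gamma$ fixes $\infty$ and we are done, or both edges have their ends in $\Lambda$. In the second case, after composing $\gamma$ on both sides with elements of $\Lambda$, we may assume $\gamma(0)=0$ and $\gamma(a)=a'$ for some nonzero $a,a'\in\Lambda$. As $0$ is a cusp point, $1/\gamma(z)-1/z$ is constant, whence $\gamma(-a')=-a$.

If $a'=-a$, the element $z\mapsto\gamma(z)+a$ of $\Gamma$ exchanges $0$ and $a$. It then has a fixed point in $\HH^3$, which is impossible. So $a'\neq-a$, and the element $z\mapsto\gamma(z)+a-a'$ fixes the two distinct cusp points $a$ and $-a'$. It must be the identity, so $\gamma\in\Lambda$.
\end{proof}

Thus $\Delta\cup\Delta'=U/\Lambda$ is embedded in $M$. Vertical projection identifies its boundary with the once--punctured torus $(\CC\smallsetminus\Lambda)/\Lambda$. This proves Theorem \ref{thm:main}(i). Opposite edges of an ideal tetrahedron have equal dihedral angles, so the interior dihedral angles of $U$ are twice the angles of a Delaunay triangle. In particular they are less than $\pi$.

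\subsection{Inserting the solid torus} \label{sec:insert}

Apply Theorem \ref{thm:thurston} to $\cD$, and put $L:=w_s(\Lambda)$. Rescale so that $\dev_s$ sends the vertex $0$ to $1$; it then sends each vertex $\lambda\in\Lambda$ to $e^{w_s(\lambda)}$.

For large $s$, one of the six Delaunay triangles $(0,a,b)$ at the origin satisfies $\mu=ma+nb$ with $m,n$ positive and distinct. Put $u:=w_s(a)$ and $v:=w_s(b)$.

\begin{claim} \label{claim:admissible}
For large $s$, the group $L$ is a lattice with admissible basis $(u,v)$.
\end{claim}
\begin{proof}
There are only six choices of $(a,b)$, each making an acute angle. By Theorem \ref{thm:thurston}(ii), for large $s$ the angle between $u$ and $v$ is positive and at most some constant $\theta<\frac\pi2$. The vector $2\pi i=mu+nv$ divides this angle into two angles $\alpha,\beta$. Hence $y_u,y_v>0$, and
$$\frac{|x_u|}{y_u}\cdot\frac{|x_v|}{y_v}=\tan\alpha\tan\beta=1-\frac{\cos(\alpha+\beta)}{\cos\alpha\cos\beta}\leq1-\cos\theta.$$
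Since $u,v\to0$, the ratio of $f(u)f(v)$ to the left member tends to $1$.
\end{proof}

Let $X\subset M_s$ be the union of the core and the deformed tetrahedra $\Delta,\Delta'$. It is a submanifold bounded by the deformed punctured torus, and for large $s$ its dihedral angles are still less than $\pi$. Let $C$ be the component of its preimage in $\HH^3$ that contains $\dev_s(U)$. Then $C$ is closed, connected and locally convex. It is therefore convex, since a shortest path within $C$ is a geodesic.

Removing the lifts of the core from $C$ leaves a connected cover of $U/\Lambda$, which is in turn covered by $U$ via $\dev_s$. Hence $X=C/e^L$ and $\partial C=\dev_s(\partial U)$. The faces of $\partial U$ are the translates of $\{0,a,b\}$ and $\{a,b,a+b\}$, so the faces of $\partial C$ are the outer faces of level $1$. By Proposition \ref{prop:tiling}(ii), the solid torus $X$ is triangulated by $\cT:=\cT(a,b;\mu)$, with the same boundary faces as before. We obtain a geometric ideal triangulation
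$$\mathcal{E}:=\left(\cD\smallsetminus\{\Delta,\Delta'\}\right)\cup\cT$$
of $M_s$.

\subsection{Convexity at the faces} \label{sec:convexity}

By Proposition \ref{prop:local}, to prove $\mathcal{E}=\cD_s$ it is enough to show that each face $F$ of $\mathcal{E}$ is convex.

If $F$ is interior to $X$, this follows from Proposition \ref{prop:tiling}(i), because the horoballs at the vertices of $C$ form an orbit of $e^L$.

Otherwise, by Claim \ref{claim:embedded}, $F$ bounds a tetrahedron of $\cD\smallsetminus\{\Delta,\Delta'\}$. Lift it to a tetrahedron $\sigma$ in the universal cover of $M$. Across $F$ from $\dev_s\sigma$ lies a lifted tetrahedron of $\mathcal{E}$, whose fourth vertex is $\dev_s\zeta$ for a cusp point $\zeta$ of $M$ as follows.
\begin{itemize}
\item If $F\not\subset\partial X$, then $\zeta$ is the fourth vertex of the neighbor of $\sigma$ in $\cD$.
\item If $F\subset\partial X$, we may take its lift to be $\{0,a,b\}$ or $\{a,b,a+b\}$. Then $\zeta$ is $a+b$ or $0$, respectively.
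\end{itemize}
As $s$ varies, only finitely many pairs $(\sigma,\zeta)$ arise modulo $\Gamma$. In each of them, $\zeta$ is not a vertex of $\sigma$, and none of the five points lies over $c_k$. So $\ell_\sigma(V(\zeta))>1$ in $M$ by Theorem \ref{thm:ep}. By Observation \ref{obs:continuity}, these finitely many inequalities hold in $M_s$ for large $s$. Hence $F$ is convex, and $\mathcal{E}=\cD_s$.

Finally, fix one Delaunay triangle $(0,e_1,e_2)$, and identify $s$ with the ratio $y/x$, where $\mu=xe_1+ye_2$. Up to sign and order, $(a,b)$ is $(e_1,e_2)$, $(e_2,e_2-e_1)$ or $(e_2-e_1,-e_1)$, according as $s>0$, $s<-1$ or $-1<s<0$. Up to inversion, $m/n$ is then $s$, $|s|-1$ or $|s|^{-1}-1$. In each case the continued fraction of $m/n$, which determines $\cT$, is read off from that of $|s|$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Several cusps}

The same argument gives the version for several cusps, also due to Gu\'eritaud and Schleimer \cite{gs}.

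\begin{theorem} \label{thm:several}
Let $1<l\leq k$. Suppose that $H_l,\dots,H_k$ have small enough volumes, that each of them has a unique shortest path to $H_1\cup\dots\cup H_{l-1}$, and that $\cD$ is a triangulation. Then Theorem \ref{thm:main}(i) holds at each of $c_l,\dots,c_k$. If these cusps are all filled along large slopes, the canonical decomposition is obtained from $\cD$ by replacing each of the pairs of tetrahedra with the corresponding layered solid torus.
\end{theorem}
\begin{proof}
Theorem \ref{thm:thurston} holds for several cusps at once, and Sections \ref{sec:cusp}--\ref{sec:convexity} apply at each filled cusp. The only new case is a face $F$ shared by two of the solid tori. Before filling, a lift of $F$ separates two tetrahedra $\tau,\tau'$ with tips over the filled cusps. Let $\zeta,\zeta'$ be the cusp points of $M$ that become the fourth vertices of the two level $1$ tetrahedra on $F$. Already in $M$, the point $\zeta$ is strictly on the side of $\tau$, because $a+b$, like $\infty$, is outside the circle through $0,a,b$. Likewise $\zeta'$ is strictly on the side of $\tau'$.

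Let $\sigma$ be spanned by $F$ and $\zeta$. By Theorem \ref{thm:ep}, the form $\ell_\sigma-\ell_\tau$ is negative at $V(\zeta)$. It vanishes on $F$, so it is positive at $V(\zeta')$. Thus $\ell_\sigma(V(\zeta'))>\ell_\tau(V(\zeta'))>1$ in $M$, and we conclude by Observation \ref{obs:continuity}.
\end{proof}

\end{document}
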